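\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\floor}[2]{\left\lfloor\frac{#1}{#2}\right\rfloor}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\AH}{AH}

\begin{document}

\title[The power of $p$ in the number of permutation representations]
{The power of $p$ in the number of permutation representations of a
finitely generated group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every finitely generated group which maps onto a given finite abelian
$p$-group, we prove a lower bound for the power of $p$ in the number of its
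homomorphisms to a symmetric group. Each of these bounds is attained
infinitely often. The counting argument behind them also proves the
conjecture of Asai and Yoshida on the number of crossed homomorphisms, and
extends Butler's congruences for the number of subgroups from abelian
$p$-groups to all finitely generated groups.
\end{abstract}

\maketitle

\section{Introduction}
The number of homomorphisms from a fixed group to a symmetric group is
often divisible by a high power of a prime; see
\cite{CHM,GN,IOTY,KTY,KK,KM,Ochiai,T16,T19}. The known sharp bounds for this
power concern mainly abelian groups. In this paper we remove the assumption
that the group is abelian, and also the assumption that it is finite.

Let $\Sym_n$ be the symmetric group on $n$ letters and $C_m$ the cyclic
group of order $m$. For a finitely generated group $\Gamma$, put
$\tau_\Gamma(n)=|\Hom(\Gamma,\Sym_n)|$. We fix a prime $p$ and write
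$\ord_p$ for the $p$-adic valuation, with $\ord_p(0)=\infty$.

The number $\tau_{C_p}(n)$ counts the solutions of $x^p=1$ in $\Sym_n$. The
inequality
\begin{equation}\label{eq:classical}
\ord_p(\tau_{C_p}(n))\geq\floor np-\floor n{p^2}
\end{equation}
goes back to Chowla, Herstein and Moore \cite{CHM} for $p=2$; for general
$p$ see Grady and Newman \cite{GN}. Ochiai \cite{Ochiai} determined the
left side for $p\le23$. D.~Kim and J.~S.~Kim \cite{KK} proved
\eqref{eq:classical}, and Ochiai's formula for $p=2$, by counting
equivalence classes of permutations. Other restrictions on the cycle
lengths are treated by Kallat \cite{Kallat}.

Now let $A$ be a nontrivial abelian group of order $p^s$ and exponent
$p^\lambda$. Put
$$u=\max\{\lambda,\lceil s/2\rceil\},\qquad v=s-u,\qquad
\gamma_A(n)=\sum_{j=1}^u\floor n{p^j}-(u-v)\floor n{p^{u+1}}.$$
Katsurada, Takegahara and Yoshida \cite{KTY} showed that
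$\ord_p(\tau_A(n))\ge\gamma_A(n)$ if $A$ has rank at most two, and
Krattenthaler and M\"uller \cite{KM} and Takegahara \cite{T16} did so for
every $A$. Equality holds when $p^{u+1}$ divides $n$, except in the case
$p=2$, $u=v$, where these authors obtain a larger bound. The paper
\cite{KM} also contains some bounds for nonabelian groups.

We will prove that
\begin{equation}\label{eq:main}
\ord_p(\tau_\Gamma(n))\geq\gamma_A(n)
\end{equation}
for \emph{every} finitely generated group $\Gamma$ which maps onto $A$. In
particular, \eqref{eq:classical} holds with $C_p$ replaced by any finitely
generated group having a normal subgroup of index $p$. For all $p$, $u$ and
$v$, including $p=2$ and $u=v$, there is a finite group for which
\eqref{eq:main} is an equality whenever $p^{u+1}$ divides $n$.

On the way to \eqref{eq:main} we settle two older problems. Let a finite
group $\Gamma$ act on a finite group $G$, let $Z^1(\Gamma,G)$ be the set of
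crossed homomorphisms, and let $\Gamma'$ be the commutator subgroup. In
1993, Asai and Yoshida \cite{AY} conjectured that
\begin{equation}\label{eq:AY}
|Z^1(\Gamma,G)|\equiv0\mod\gcd(|\Gamma/\Gamma'|,|G|).
\end{equation}
For cyclic $\Gamma$ this is a theorem of P.~Hall \cite{Hall} extending that
of Frobenius, and for abelian $\Gamma$ acting trivially it is a theorem of
Yoshida \cite{Yoshida}. Further cases were proved in \cite{AY,AT} and
recently by Khudyakov \cite{Khudyakov}. We prove \eqref{eq:AY} in general.

The second problem concerns the number $a_n$ of subgroups of index $n$ in a
group $\Gamma$ which maps onto $A$. With $t=\ord_p(n)\ge1$, we will show
that
\begin{equation}\label{eq:sub}
a_n\equiv a_{n/p}
\begin{cases}
\bmod\ p^t,&\mbox{if $t\le u$,}\\
\bmod\ p^{s-t+1},&\mbox{if $u<t\le s$.}
\end{cases}
\end{equation}
For $\Gamma=A$ such congruences are due to Butler \cite{Butler}. In the
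range $t\le\lceil s/2\rceil+1$, Takegahara asked which $p$-groups satisfy
Butler's congruences \cite[Question~2]{T00}. He proved them for finite
groups $\Gamma$ whose largest abelian $p$-quotient is a cyclic group times
either an elementary abelian group or $C_{p^2}$; see \cite{T19b} and the
earlier work cited there.

The main work is in Section~\ref{sec:count}, where we count certain
torsion-free subgroups by induction. From this we deduce \eqref{eq:AY} in
Section~\ref{sec:comp}, \eqref{eq:sub} in Section~\ref{sec:sub}, and
\eqref{eq:main} in Section~\ref{sec:power}. Cases of equality in
\eqref{eq:main} are found in Section~\ref{sec:eq}.

\section{A counting argument}\label{sec:count}
For an elementary abelian group $V$ of order $p^j$, let
$\mu(V)=(-1)^jp^{\binom j2}$. We use the inequality $\binom j2\ge j-1$ and
the standard identity
\begin{equation}\label{eq:mu}
\sum_{U\le V}\mu(U)=\sum_{U\le V}\mu(V/U)=
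\begin{cases}1,&\mbox{if $V$ is trivial,}\\0,&\mbox{otherwise.}\end{cases}
\end{equation}

Let $E$ be a group with a finite normal $p$-subgroup $H$ such that
$\Lambda=E/H$ is isomorphic to $\Z^d$, where $d\ge1$. Thus $H$ is the set
of elements of finite order in $E$. If $R$ is a normal subgroup of $E$
whose index is a power of $p$, we call $(E,R)$ a \emph{pair of rank $d$}.
We write $\Lambda$ additively, denote the projection by
$\pi:E\to\Lambda$, and put
$$L=\pi(R),\qquad Y=R\cap H.$$
In this section $s$, $h$ and $y$ are defined by $[\Lambda:L]=p^s$,
$|H|=p^h$ and $|Y|=p^y$. The \emph{weight} of the pair is
$$w(E,R)=\ord_p\left([E:R]\,|Y|^2\right)=s+h+y.$$

Let $\cD(E,R)$ be the set of torsion-free subgroups $D$ of $E$ such that
$\pi(D\cap R)=L$, or equivalently $R=Y(D\cap R)$. The map $\pi$ is
injective on such a $D$, so $D$ is abelian and
$D\cap\pi^{-1}(L)=D\cap R$. The index $[E:D]=p^h[\Lambda:\pi(D)]$ divides
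$p^{h+s}$, so $\cD(E,R)$ is finite.

For a finite set $\cS$ of subgroups of $E$ and an integer $t$, put
$$\partial_t\cS=\left|\{D\in\cS:[E:D]=p^t\}\right|
-\left|\{D\in\cS:[E:D]=p^{t-1}\}\right|.$$
We say that $\cS$ has \emph{level $w$} in $E$ if
$$\ord_p(\partial_t\cS)\ge\min\{t,w-t\}\quad\mbox{for all $t$.}$$
A set of level $w$ also has every smaller level, and a disjoint union of
sets of level $w$ has level $w$. The pair $(E,R)$ is \emph{good} if
$\cD(E,R)$ has level $w(E,R)$. Our aim is to show that every pair is good.

\begin{example}\label{ex:finite}
Let $G$ be a finite $p$-group and $W$ a normal subgroup with $G/W$ abelian.
Choose a surjection $\rho:\Z^d\to G/W$ with $d\ge1$, and let
$$E=\{(g,x)\in G\times\Z^d:gW=\rho(x)\},\qquad R=\{1\}\times\ker\rho.$$
Then $H\cong W$, $Y=1$, $E/R\cong G$ and $w(E,R)=\ord_p|G|$. The members of
$\cD(E,R)$ are the preimages of the subgroups of $G$ which meet $W$
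trivially.
\end{example}

Only the pairs of this example are needed in later sections. We allow
$Y\ne1$ because the induction enlarges $Y$; this happens in
Lemma~\ref{lem:exact}.

Suppose that $E'$ is a subgroup of index $p^k$ in $E$, and that a set $\cS$
of subgroups of $E'$ has level $w'$ in $E'$. Computing $\partial_t$ in $E$,
we have
\begin{equation}\label{eq:transfer}
k+\ord_p(\partial_t\cS)\ge k+\min\{t-k,w'-t+k\}=\min\{t,w'+2k-t\}.
\end{equation}
So a disjoint union of $p^k$ conjugates of $\cS$ has level $w'+2k$ in $E$.

Choose a basis $e_1,\dots,e_d$ of $\Lambda$ such that
$$L=\langle p^{\lambda_1}e_1,\dots,p^{\lambda_d}e_d\rangle,\qquad
\lambda_1\ge\dots\ge\lambda_d\ge0,$$
and put $\delta(E,R)=\lambda_2+\dots+\lambda_d$. Then
$p^{\delta(E,R)}=[\Lambda:L+\Z e_1]$ is the least index of a cyclic
subgroup of $\Lambda/L$. One pair \emph{precedes} another if it has smaller
rank, or the same rank and smaller $\delta$. If $(E',R')$ is a pair and
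$E'$ is a subgroup of finite index in $E$, then
\begin{equation}\label{eq:delta}
\delta(E',R')\le\ord_p[\Lambda:\pi(R')+\Z e_1],
\end{equation}
as we see by intersecting $\pi(E')/\pi(R')$ with the cyclic subgroup of
$\Lambda/\pi(R')$ generated by $e_1$.

The next three lemmas use familiar tools. The first rests on the $p$-group
case of Hall's theorem \cite{Hall}. In the other two we fix a part of $D$
and pass to its centralizer, as is usual in this subject; compare
\cite{AY,GRV}.

\begin{lem}\label{lem:one}
Every pair of rank one is good. Moreover, for such a pair $p^t$ divides
$\partial_t\cD(E,R)$ whenever $0\le t\le s+y$.
\end{lem}
\begin{proof}
If $F$ is a normal subgroup of order at most $p^\ell$ in a finite
$p$-group, then
\begin{equation}\label{eq:hall}
(xf)^{p^\ell}=x^{p^\ell}\quad\mbox{for all $x$ in the group and all
$f\in F$.}
\end{equation}
Indeed, if $F\ne1$, take a central subgroup $Z\le F$ of order $p$. By
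induction $(xf)^{p^{\ell-1}}\in x^{p^{\ell-1}}Z$, and we take $p$th powers.

Identify $\Lambda$ with $\Z$. For $0\le i\le s$, the members of $\cD(E,R)$
of index $p^{h+i}$ correspond to the elements $x\in\pi^{-1}(p^i)$ with
$x^{p^{s-i}}\in R$. The image $T_i$ of $\pi^{-1}(p^i)$ in $E/R$ is a coset
of $\bar H=HR/R$, which has order $p^{h-y}$. So there are $p^yN_i$ such
members, where $N_i$ is the number of $x\in T_i$ with $x^{p^{s-i}}=1$. Put
$N_i=0$ for all other $i$. For $t=h+i$ we then have
$$\partial_t\cD(E,R)=p^y(N_i-N_{i-1}),\qquad w(E,R)-t=y+s-i.$$
There is nothing to prove if $i<0$ or $i>s$. The group $\bar H$ contains
normal subgroups of $E/R$ of every order dividing $p^{h-y}$, so
\eqref{eq:hall} gives $\ord_p(N_i)\ge\min\{h-y,s-i\}$.

If $t>s+y$, then $s-i<h-y$, and $p^{s-i}$ divides both $N_i$ and $N_{i-1}$.
Now let $t\le s+y$, so that $s-i\ge h-y$. If $i=0$, then $p^t=p^h$ divides
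$p^yN_0$. If $i\ge1$, take $x\in T_{i-1}$ and note that $x^p\in T_i$. By
\eqref{eq:hall}, both $N_{i-1}$ and $N_i$ equal $p^{h-y}$ if
$x^{p^{s-i+1}}=1$, and both vanish otherwise. Hence
$\partial_t\cD(E,R)=0$.
\end{proof}

\begin{lem}\label{lem:rank}
Let $(E,R)$ have rank $d$, and assume that all pairs of smaller rank are
good. Let $F$ be a torsion-free subgroup of $R$ with
$0<\operatorname{rank}F<d$. Let $\cD_F(E,R)$ be the set of $D\in\cD(E,R)$
which contain a conjugate $F^g$ of $F$ with $D/F^g$ torsion-free. Then
$\cD_F(E,R)$ has level $w(E,R)$.
\end{lem}
\begin{proof}
Let $\cS$ be the set of $D\in\cD(E,R)$ such that $F\le D$ and $D/F$ is
torsion-free. We may assume that $\cS$ has a member $D_0$. Conjugation does
not change the value of $\pi$, and $\pi$ is injective on $F$. Therefore the
normalizer $E_1$ of $F$ is its centralizer, and a torsion-free subgroup
contains at most one conjugate of $F$. All members of $\cS$ lie in $E_1$,
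so $[E:E_1]=p^k$ for some $k$, and $\cD_F(E,R)$ is a disjoint union of
$p^k$ conjugates of $\cS$.

Put $R_1=R\cap E_1$ and $Y_1=Y\cap E_1$. The group $E_1/F$ has a finite
normal subgroup with finitely generated abelian quotient. Hence its
elements of finite order form a finite normal subgroup, with free abelian
quotient of rank $d-\operatorname{rank}F$. This subgroup is a $p$-group,
because $D_0/F$ is torsion-free and has $p$-power index. So $(E_1/F,R_1/F)$
is a pair of smaller rank. From $R=Y(D_0\cap R)$ we get $R=YR_1$ and
$R_1=Y_1(D_0\cap R)$. Since $(D_0\cap R)/F$ is torsion-free, the torsion
subgroup of $R_1/F$ is $Y_1F/F\cong Y_1$.

For $D\le E_1$, the conditions $R=Y(D\cap R)$ and $R_1=Y_1(D\cap R)$ are
equivalent. Thus $D\mapsto D/F$ is a bijection from $\cS$ to
$\cD(E_1/F,R_1/F)$. Since $[R:R_1]=[Y:Y_1]\le p^k$, we have
$$w(E_1/F,R_1/F)=w(E,R)-k-\ord_p[Y:Y_1]\ge w(E,R)-2k.$$
The lemma follows from \eqref{eq:transfer}.
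\end{proof}

\begin{lem}\label{lem:central}
Assume that all pairs preceding $(E,R)$ are good. Let $2\le j\le d$ and
$\lambda_j\ge1$, and put $b=p^{\lambda_j-1}e_j$. Then $\cD(E,R)$ has level
$w(E,R)-1$. Moreover, $(E,R)$ is good if there is no $x\in\pi^{-1}(b)$ for
which $xR$ is a central element of order $p$ in $E/R$.
\end{lem}
\begin{proof}
Put $w=w(E,R)$ and let $D\in\cD(E,R)$. If $b\notin\pi(D)$, then
$\pi(D)\cap\Z e_j=\Z pb$, so $\pi(D)/\Z pb$ is torsion-free. The converse
also holds. Hence these $D$ form a disjoint union of sets $\cD_F(E,R)$ with
$\pi(F)=\Z pb$. This union has level $w$ by Lemma~\ref{lem:rank}.

If $b\in\pi(D)$, let $x$ be the element of $D$ with $\pi(x)=b$. Then $z=xR$
has order $p$ in $E/R$. Let $E_z$ and $R_z$ be the preimages in $E$ of the
centralizer of $z$ and of $\langle z\rangle$. We have $\pi(R_z)=L+\Z b$ and
$R_z\cap\pi^{-1}(L)=R$. It follows that $R_z\cap H=Y$, and that the members
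of $\cD(E,R)$ which give this $z$ are exactly those of $\cD(E_z,R_z)$.

The pair $(E_z,R_z)$ precedes $(E,R)$ by \eqref{eq:delta}. If
$[E:E_z]=p^k$, its weight is $w-k-1$. By \eqref{eq:transfer}, the set of
$D$ which give a conjugate of $z$ has level $w+k-1$. This proves both
assertions, since $k\ge1$ when $z$ is not central.
\end{proof}

The following lemma is the key step. The subgroups in it do not belong to
$\cD(E,R)$, but each of them determines an elementary abelian subgroup of
$E/R$, and we count them by adding subgroups of that group to $Y$.

\begin{lem}\label{lem:exact}
Let $(E,R)$ have rank $d$. Assume that all pairs of smaller rank are good,
and that so are all pairs of rank $d$ with $\delta\le\delta(E,R)$. Then the
set $\cI$ of torsion-free subgroups $D\le E$ with $\pi(D\cap R)=pL$ has
level $w(E,R)+d-1$.
\end{lem}
\begin{proof}
Put $w=w(E,R)$. Fix a subgroup $B$ with $pL\le B\le L$, and put
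$$[B:pL]=p^r,\qquad R_B=R\cap\pi^{-1}(B),\qquad
\cI_B=\{D\in\cI:\pi(D)\cap L=B\}.$$
It suffices to show that $\cI_B$ has level $w+d-1$.

Let $r=0$. Every element of order $p$ in $\Lambda/pL$ lies in $L/pL$, so
$\pi(D)=pL$ for $D\in\cI_B$. Thus $\cI_B=\cD(R_B,R_B)$ is the set of
complements of $Y$ in $R_B$. The pair $(R_B,R_B)$ has $\delta=0$ and weight
$2y$, and these complements have index $p^y$ in $R_B$. So $p^y$ divides
$|\cI_B|$. Their index in $E$ is $p^{s+d+h}$, and $w+d-1-t<y$ for
$t\ge s+d+h$. This settles the case $r=0$.

Now let $r\ge1$. Choose a basis $f_1,\dots,f_d$ of $L$ such that
$$B=\langle f_1,\dots,f_r\rangle\oplus M,\qquad
M=\langle pf_{r+1},\dots,pf_d\rangle.$$
Let $B\le P\le\Lambda$. The torsion subgroup of $P/M$ is a $p$-group,
because $B/M$ is torsion-free and has $p$-power index. Hence $P/M$ is
torsion-free if and only if $P\cap\langle f_{r+1},\dots,f_d\rangle=M$, that
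is, if and only if $P\cap L=B$.

Let $\cJ$ be the set of torsion-free subgroups $D\le E$ such that
$$B\le\pi(D),\qquad \pi(D)/M\mbox{ is torsion-free},\qquad
D\cap\pi^{-1}(M)\le R.$$
This set is invariant under conjugation and contains $\cI_B$. Let a bar
denote the image in $E/R$. For $D\in\cJ$, let $X_D$ be the image of
$D\cap\pi^{-1}(B)$ in $E/R$. It is a subgroup of $\bar H$ isomorphic to
$B/\pi(D\cap R)$, which is a quotient of $B/M\cong\Z^r$. Since $pB+M=pL$,
we have $D\in\cI_B$ if and only if $X_D$ is elementary abelian of order
$p^r$.

For an elementary abelian subgroup $X\le\bar H$ of order $p^r$ and a
subgroup $X'\le X$, define
\begin{gather*}
E'=\{g\in E:[X,\bar g]\le X'\},\qquad
R'=\{g\in\pi^{-1}(B):\bar g\in X'\},\\
\cJ(X,X')=\{D\in\cJ:D\le E',\ X_D\le X'\}.
\end{gather*}
Here $E'$ is the group of elements which normalize $X$ and $X'$ and act
trivially on $X/X'$. We claim that
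\begin{equation}\label{eq:sieve}
\partial_t\cI_B=\sum_X\sum_{X'\le X}\mu(X/X')\,\partial_t\cJ(X,X').
\end{equation}
Fix $X$ and $D\in\cJ$. If $D$ does not normalize $X$, or if
$X_D\not\le X$, then $D$ lies in no $\cJ(X,X')$, and $X_D\ne X$. Otherwise
$D\in\cJ(X,X')$ exactly when $X'$ contains $X_D[X,\bar D]$. By
\eqref{eq:mu}, the inner sum then counts $D$ with total coefficient $1$ if
$X_D[X,\bar D]=X$, and $0$ if not. As $\bar D$ is a $p$-group acting on the
$p$-group $X/X_D$, this equality holds if and only if $X_D=X$. This proves
\eqref{eq:sieve}.

Let $[X:X']=p^j$ and $[E:E']=p^k$. The group $R'$ is normal in $E'$, and
$$\pi(R')=B,\qquad [R':R_B]=[R'\cap H:Y]=p^{r-j}.$$
Since $w(E,R_B)=w+d-r$, the pair $(E',R')$ has weight $w+d-j-k$. Also
$\cJ(X,X')=\cJ\cap\cD(E',R')$. If $r=d$, then $M=0$ and $B=L$. In that case
$\cJ(X,X')=\cD(E',R')$, and $(E',R')$ is good by \eqref{eq:delta}. If
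$r<d$, then $\cJ(X,X')$ is the disjoint union of the sets $\cD_F(E',R')$,
where $F$ runs through representatives of the $E'$-classes of torsion-free
subgroups of $R$ with $\pi(F)=M$, and Lemma~\ref{lem:rank} applies. In both
cases $\cJ(X,X')$ has level $w+d-j-k$ in $E'$.

Let $N$ be the stabilizer of $(X,X')$ in $E$, and let $[N:E']=p^c$. Then
$c\le k$. Also $c\le\binom j2$, because $N/E'$ is a $p$-subgroup of
$\operatorname{Aut}(X/X')\cong\mathrm{GL}_j(\mathbb F_p)$. The $p^{k-c}$
conjugates of $(X,X')$ contribute equally to \eqref{eq:sieve}. By
\eqref{eq:transfer}, their total contribution has valuation at least
$$\binom j2-c+\min\{t,\ w+d-j+k-t\}\ge\min\{t,\ w+d-1-t\}.$$
Here we used $c\le\binom j2$ for the first entry of the minimum, and
$c\le k$ and $\binom j2\ge j-1$ for the second.
\end{proof}

We are ready to carry out the induction.

\begin{thm}\label{thm:good}
Every pair is good.
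\end{thm}
\begin{proof}
Let $(E,R)$ have weight $w$, and assume that all preceding pairs are good.
By Lemma~\ref{lem:one} we may assume $d\ge2$. If $\lambda_d=0$, then
$\cD(E,R)$ is a disjoint union of sets $\cD_F(E,R)$ with $\pi(F)=\Z e_d$,
and we are done by Lemma~\ref{lem:rank}. So let $\lambda_d\ge1$.

By Lemma~\ref{lem:central} we may assume that for $2\le j\le d$ there is an
$x_j\in E$ such that $\pi(x_j)=p^{\lambda_j-1}e_j$ and $x_jR$ is central of
order $p$. The subgroup $R_0=\langle R,x_2,\dots,x_d\rangle$ is normal in
$E$, and its image in $\Lambda$ is
$$L_0=\langle p^{\lambda_1}e_1,p^{\lambda_2-1}e_2,\dots,
p^{\lambda_d-1}e_d\rangle.$$
The group $R_0/R$ has order at most $p^{d-1}$ and maps onto $L_0/L$, so this
map is an isomorphism. Hence $R_0\cap\pi^{-1}(L)=R$ and $R_0\cap H=Y$. Note
that
$$pL_0=\langle p^{\lambda_1+1}e_1,p^{\lambda_2}e_2,\dots,
p^{\lambda_d}e_d\rangle$$
has index $p$ in $L$.

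For $pL_0\le K\le L_0$, put $R_K=R_0\cap\pi^{-1}(K)$. Then $\cD(E,R_K)$
consists of the torsion-free subgroups $D$ with $K\le\pi(D\cap R_0)$. If
$[K:pL_0]=p^j$, then $w(E,R_K)=w+1-j$. Let $\cI$ be the set of torsion-free
$D$ with $\pi(D\cap R_0)=pL_0$. By \eqref{eq:mu},
\begin{equation}\label{eq:final}
\partial_t\cI=\sum_{pL_0\le K\le L_0}\mu(K/pL_0)\,\partial_t\cD(E,R_K).
\end{equation}
The term with $K=L$ is $-\partial_t\cD(E,R)$. We show that every other term
of \eqref{eq:final} has valuation at least $\min\{t,w-t\}$.

The pair $(E,R_0)$ has weight $w-d+1$ and $\delta(E,R_0)<\delta(E,R)$. So
$\cI$ has level $w$ by Lemma~\ref{lem:exact}.

For $K=pL_0$, the pair $(E,R_K)$ has weight $w+1$, and it has the same rank
and the same $\delta$ as $(E,R)$. So $\cD(E,R_K)$ has level $w$ by the first
assertion of Lemma~\ref{lem:central}.

Any remaining $K$ is not contained in $L=(L+\Z e_1)\cap L_0$. Thus
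$K+\Z e_1$ properly contains $pL_0+\Z e_1=L+\Z e_1$, and $(E,R_K)$ is good
by \eqref{eq:delta}. The corresponding term has valuation at least
$\binom j2+\min\{t,w+1-j-t\}\ge\min\{t,w-t\}$.
\end{proof}

\section{The number of complements}\label{sec:comp}
Let $G$ be a finite group and $W$ a normal subgroup such that $G/W$ is an
abelian $p$-group. For an integer $i$, let $c_i(G,W)$ be the number of
subgroups $D\le G$ with $D\cap W=1$ and $[G:DW]=p^i$, and put
$$\Delta_i(G,W)=c_i(G,W)-c_{i-1}(G,W).$$
In particular, $\Delta_0(G,W)$ is the number of complements of $W$ in $G$.

\begin{thm}\label{thm:comp}
Let $|G/W|=p^s$, $h=\ord_p|W|$ and $\Delta_i=\Delta_i(G,W)$. Then the
following hold.
\begin{enumerate}
\item[(a)] We have $\ord_p(\Delta_i)\ge\min\{i+h,s-i\}$.
\item[(b)] If $h=0$, then $\ord_p(\Delta_i)\ge\min\{i,s-i+1\}$.
\item[(c)] If $G/W$ is cyclic and $i+h\le s$, then
$\ord_p(\Delta_i)\ge i+h$.
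\end{enumerate}
\end{thm}
\begin{proof}
First let $G$ be a $p$-group. For the pair of Example~\ref{ex:finite} we
have $\Delta_i=\partial_{i+h}\cD(E,R)$. So (a) follows from
Theorem~\ref{thm:good}, and (c) follows from Lemma~\ref{lem:one} on taking
$d=1$. In (b) the group $G$ is abelian, and duality gives $c_i=c_{s-i}$,
hence $\Delta_i=-\Delta_{s+1-i}$. If $2i\le s$, we apply (a) to $\Delta_i$.
If $2i\ge s+2$, we apply it to $\Delta_{s+1-i}$. If $2i=s+1$, then
$\Delta_i=0$.

In general, let $\Omega$ be the set of cosets of a Sylow $p$-subgroup of
$G$. The number of points of $\Omega$ fixed by a $p$-subgroup $D$ is prime
to $p$. So for $\ell\ge1$ and $k=(p-1)p^{\ell}$, the number of points of
$\Omega^k$ fixed by $D$ is $1$ modulo $p^\ell$. Write $\Omega^k$ as a
disjoint union of orbits $G/P$. Each $P$ is a $p$-group; put
$[G:PW]=p^{m(P)}$. Counting subgroups $D$ together with a fixed point, we
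get
$$\Delta_i(G,W)\equiv\sum_P[G:P]\,\Delta_{i-m(P)}(P,P\cap W)\mod p^\ell.$$
Consider one term, and put $m=m(P)$ and $|P\cap W|=p^{h'}$. Then
$\ord_p[G:P]=m+h-h'$, and passing from $G$ to $P$ replaces $(s,i,h)$ by
$(s-m,i-m,h')$. This leaves $s-i$ unchanged and lowers $i+h$ by
$\ord_p[G:P]$. The hypotheses of (b) and (c) are inherited. So each term
satisfies the required bound, and we take $\ell$ large.
\end{proof}

The case $i=0$ of (a) gives \eqref{eq:AY}, by a reduction of the kind used
in \cite{AY}.

\begin{thm}\label{thm:AY}
If a finite group $\Gamma$ acts on a finite group $G$, then
$|Z^1(\Gamma,G)|$ is divisible by $\gcd(|\Gamma/\Gamma'|,|G|)$. In
particular, so is $|\Hom(\Gamma,G)|$.
\end{thm}
\begin{proof}
Crossed homomorphisms correspond to complements $C$ of $G$ in
$G\rtimes\Gamma$. Let $\Gamma/K$ be the largest abelian $p$-quotient of
$\Gamma$, of order $p^s$. We sort the complements by $J=C\cap GK$, which is
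normal in $C$ and is a complement of $G$ in $GK$.

Fix a subgroup $J$ which occurs, and let $N$ be its normalizer in
$G\rtimes\Gamma$. The group $W=(N\cap GK)/J$ is isomorphic to $N\cap G$,
and $(N/J)/W\cong\Gamma/K$. The complements $C$ which give $J$ correspond
to the complements of $W$ in $N/J$. By Theorem~\ref{thm:comp}(a), their
number is divisible by $\gcd(p^s,|N\cap G|)$. Since $J$ has $[G:N\cap G]$
conjugates under $G$, these conjugates together contribute a multiple of
$\gcd(p^s,|G|)$. This holds for every prime $p$.
\end{proof}

\section{The number of subgroups}\label{sec:sub}
From now on $\Gamma$ is a finitely generated group which maps onto a
nontrivial finite abelian $p$-group $A$, and $s$, $\lambda$, $u$, $v$ are
as in the introduction. Recall that $a_n$ is the number of subgroups of
index $n$ in $\Gamma$. We put $a_{n/p}=0$ if $p$ does not divide $n$.

\begin{thm}\label{thm:sub}
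Let $n\ge1$ and $t=\ord_p(n)$. Then
$$\ord_p(a_n-a_{n/p})\ge
\begin{cases}
t,&\mbox{if $t\le u$,}\\
s-t+1,&\mbox{if $t>u$.}
\end{cases}$$
\end{thm}
\begin{proof}
Let $K$ be the kernel of $\Gamma\to A$. We sort the subgroups $S$ of finite
index in $\Gamma$ by $J=S\cap K$. Fix $J$, let $N$ be its normalizer in
$\Gamma$, and put
$$G=N/J,\quad W=(N\cap K)/J,\quad h=\ord_p|W|,\quad k=\ord_p[\Gamma:N].$$
Then $G/W\cong NK/K$ is a subgroup of $A$ of order $p^{s-m}$, where
$m\le k$. The subgroups $S$ with $S\cap K=J$ correspond to the subgroups of
$G$ which meet $W$ trivially, and those counted by $c_i(G,W)$ have index
$[\Gamma:N]\,|W|\,p^i$ in $\Gamma$.

So the conjugacy class of $J$ contributes nothing to $a_n-a_{n/p}$ unless
$n=[\Gamma:N]\,|W|\,p^i$ for some $i\ge0$. In that case $t=k+h+i$, and the
contribution is $[\Gamma:N]\,\Delta_i(G,W)$. Let $\varepsilon$ be $1$ if
$h=0$, and $0$ otherwise. By Theorem~\ref{thm:comp}(a) and (b), the
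contribution has valuation at least
$$k+\min\{i+h,\ s-m-i+\varepsilon\}
=\min\{t,\ s-t+(2k-m)+(h+\varepsilon)\}.$$
This is at least $\min\{t,s-t+1\}$, which proves the theorem for
$t\le\lceil s/2\rceil$ and for $t>u$.

It remains to treat $t\le\lambda$. We repeat the argument with $A$ replaced
by a cyclic quotient of order $p^\lambda$. Now $G/W$ is cyclic of order
$p^{\lambda-m}$, and $i+h=t-k\le\lambda-m$. By Theorem~\ref{thm:comp}(c),
every contribution is divisible by $p^t$.
\end{proof}

\section{The power of $p$ in the number of permutation
representations}\label{sec:power}
We use two classical facts; see \cite[Section~1]{KM} and
\cite[Chapter~7]{Robert}. The first is the identity
\begin{equation}\label{eq:exp}
\sum_{n\ge0}\tau_\Gamma(n)\frac{x^n}{n!}
=\exp\left(\sum_{n\ge1}a_n\frac{x^n}n\right).
\end{equation}
The second is that the Artin--Hasse series
$\AH(x)=\exp\big(\sum_{j\ge0}x^{p^j}/p^j\big)$ has its coefficients in the
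ring $\Z_p$ of $p$-adic integers. We compare \eqref{eq:exp} with a product
of such series, following the method of \cite{KTY,KM}.

Put $q=p^{u+1}$ and $\kappa=u-v+1\ge1$. For a positive integer $m=p^em'$
with $p\nmid m'$, define
$$g_m=m!\,p^{\kappa m}\,\frac{a_{qm}-a_{p^um'}}{qm}.$$
For instance, $g_1=(a_q-a_{q/p})/p^v$. Define $b_k$ by
$$\sum_{k\ge0}b_k\frac{z^k}{k!}
=\exp\left(\sum_{m\ge1}g_m\frac{z^m}{m!}\right).$$

\begin{lem}\label{lem:b}
All $g_m$ and $b_k$ lie in $\Z_p$. If $p$ divides $g_2$, then
$b_k\equiv g_1^k\mod p$ for all $k$. Moreover, $p$ divides $g_2$ except
possibly when $p=2$ and $u=v$.
\end{lem}
\begin{proof}
The number $a_{qm}-a_{p^um'}$ is a sum of differences $a_n-a_{n/p}$ with
$u+1\le\ord_p(n)\le u+1+e$. By Theorem~\ref{thm:sub} its valuation is at
least $v-e$. Since $\ord_p(m!)\ge e$, we get
$$\ord_p(g_m)\ge\kappa(m-1)-e\ge0.$$
For $m\ge2$ the last inequality is strict unless $p=m=2$ and $\kappa=1$.
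Finally, $b_k$ is the sum over all partitions of a $k$-element set of the
products $\prod_Bg_{|B|}$, where $B$ runs through the blocks.
\end{proof}

This leads to \eqref{eq:main}, together with a criterion for equality.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a finitely generated group which maps onto a nontrivial
abelian group of order $p^s$ and exponent $p^\lambda$. Let
$u=\max\{\lambda,\lceil s/2\rceil\}$ and $v=s-u$. Then, for all $n\ge0$,
$$\ord_p(\tau_\Gamma(n))\ge
\sum_{j=1}^u\floor n{p^j}-(u-v)\floor n{p^{u+1}}.$$
If $n=qk+r$ with $0\le r<q$, then equality holds if and only if $b_k$ and
$\tau_\Gamma(r)/r!$ are both $p$-adic units.
\end{thm}
\begin{proof}
Consider
$$U(x)=\sum_{n\ge0}U_nx^n=\prod_{q\nmid n}\AH(x^n)^{(a_n-a_{n/p})/n}.$$
The exponents lie in $\Z_p$ by Theorem~\ref{thm:sub}, so every $U_n$ lies
in $\Z_p$. The coefficient of $x^n$ in $\log U(x)$ is a telescoping sum. It
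equals $a_n/n$ if $q\nmid n$, and $a_{p^um'}/n$ if $n=qm$. Hence
\eqref{eq:exp} becomes
$$\sum_{n\ge0}\tau_\Gamma(n)\frac{x^n}{n!}
=U(x)\sum_{j\ge0}\frac{b_j}{j!\,p^{\kappa j}}\,x^{qj}.$$
In particular $U_r=\tau_\Gamma(r)/r!$. For $n=qk+r$, Lemma~\ref{lem:b}
shows that
$$\frac{k!\,p^{\kappa k}}{n!}\,\tau_\Gamma(n)
=\sum_{j=0}^k\frac{k!}{j!}\,p^{\kappa(k-j)}\,b_j\,U_{n-qj}$$
lies in $\Z_p$ and is congruent to $b_kU_r$ modulo $p$. By Legendre's
formula, $\ord_p(n!)-\ord_p(k!)-\kappa k=\gamma_A(n)$, and the theorem
follows.
\end{proof}

\section{Cases of equality}\label{sec:eq}
We first show that the bound is attained for every choice of its
parameters. The abelian examples in the proof are known from \cite{KTY}.

\begin{thm}\label{thm:sharp}
For every prime $p$ and all integers $u\ge v\ge0$ with $u\ge1$, there are a
group $A$ with these parameters and a finite group $\Gamma$ mapping onto
$A$ such that $\ord_p(\tau_\Gamma(n))=\gamma_A(n)$ for all $n$ divisible by
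$p^{u+1}$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:b} and Theorem~\ref{thm:main}, it suffices to have
$p\nmid g_1$ and $p\mid g_2$. If $p$ is odd or $u>v$, take
$\Gamma=A=C_{p^u}\times C_{p^v}$. Then $a_{q/p}=\sum_{j=0}^vp^j$ and
$a_q=\sum_{j=0}^{v-1}p^j$, so $g_1=-1$, and $p\mid g_2$ by
Lemma~\ref{lem:b}.

If $p=2$ and $u=v$, let $\Gamma$ be the extraspecial group of order
$2^{2u+1}$ and minus type, and let $A=C_2^{2u}$ be its quotient by the
center. The number $G_t$ of subgroups of index $2^t$ containing the center
is a Gaussian binomial coefficient. For $0\le t\le2u$ it is odd, and
$$G_{t+1}-G_t=\frac{2^{2u-t}-2^{t+1}}{2^{t+1}-1}\,G_t.$$
Thus $\ord_2(G_{u+1}-G_u)=u$ and $\ord_2(G_{u+2}-G_u)=u-1$.

Every other subgroup maps isomorphically onto a subspace of $A$ on which
the quadratic form given by squaring vanishes. The largest such subspaces
have dimension $u-1$, their number is the odd integer
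$T=\prod_{j=2}^u(2^j+1)$, and each comes from $2^{u-1}$ subgroups. Therefore
$$a_{2^u}=G_u,\qquad a_{2^{u+1}}=G_{u+1},\qquad
a_{2^{u+2}}=G_{u+2}+2^{u-1}T.$$
So $g_1=(a_{2^{u+1}}-a_{2^u})/2^u$ is odd and
$g_2=(a_{2^{u+2}}-a_{2^u})/2^{u-1}$ is even.
\end{proof}

For example, if $p=2$ and $u=v=1$, then $\Gamma$ is the quaternion group
and $\gamma_A(n)=\lfloor n/2\rfloor$. We have $\tau_\Gamma(4)=2^2\cdot13$
and $\tau_\Gamma(8)=2^4\cdot2965$.

When the largest abelian $p$-quotient is cyclic, every group attains the
bound.

\begin{thm}\label{thm:cyclic}
Let $\Gamma$ be finitely generated, and suppose that $\Gamma/\Gamma'$ is
finite and has a cyclic Sylow $p$-subgroup of order $p^u>1$. Let
$n\equiv r\mod p^{u+1}$ with $0\le r<p^{u+1}$. Then
$$\ord_p(\tau_\Gamma(n))=\sum_{j=1}^u\floor n{p^j}-u\floor n{p^{u+1}}$$
if and only if $\ord_p(\tau_\Gamma(r))=\ord_p(r!)$. This condition holds
for $r=0$ and $r=1$.
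\end{thm}
\begin{proof}
Take $A=C_{p^u}$, so that $v=0$. A subgroup of index $p^t$ which is not
normal has a number of conjugates divisible by $p$. So $a_{p^t}$ is
congruent modulo $p$ to the number of normal subgroups of index $p^t$. A
finite $p$-group with cyclic abelianization is cyclic, so that number is
$1$ for $t=u$ and $0$ for $t=u+1$. Thus $g_1\equiv-1\mod p$, and we apply
Lemma~\ref{lem:b} and Theorem~\ref{thm:main}.
\end{proof}

For $p=2$ and $u=1$ we also have $\tau_\Gamma(2)=2$. Hence the formula
$$\ord_2(\tau_\Gamma(n))=\floor n2-\floor n4\qquad
\mbox{for $n\not\equiv3\mod4$,}$$
known for the number of involutions \cite{KK,Ochiai}, holds for every
finitely generated group $\Gamma$ such that $|\Gamma/\Gamma'|$ is twice an
odd number.

We have not determined $\ord_p(\tau_\Gamma(n))$ when the inequality in
Theorem~\ref{thm:main} is strict; for abelian $p$-groups see
\cite{IOTY,Ochiai,T19}. Also, when $p=2$ and $u=v$, the group $A$ in the
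proof of Theorem~\ref{thm:sharp} is elementary abelian. We leave open for
which other $A$ with these parameters the larger bound of \cite{KM,T16}
extends to all groups mapping onto $A$.

\end{document}
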